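\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\sgb}{\nabla^\perp}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\Ps}{{\sf P}}
\newcommand{\FD}{{\sf D}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\By}{\mathcal{B}}
\newcommand{\Ay}{\mathcal{A}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\sw}{{\rm s}}
\newcommand{\fs}{{\rm f}}
\newcommand{\Wg}{W^{\rm g}}

\begin{document}

\title[Sharp Exponential Approximations]%
{Sharp Exponential Approximations for the\\ Primitive Equations of the Ocean}
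\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Singular perturbation, exponential asymptotics, slow manifold, time analyticity, primitive equations}
\subjclass[2020]{Primary: 35B25, 37L25, 76U60}

\begin{abstract}
For the viscous primitive equations at small Rossby number $\eps$, we construct a finite-dimensional balance relation whose error is $\exp(-c/\eps)$ for all time. Unprepared solutions are attracted to it, and the associated balanced model predicts prepared solutions for a time of order $1/\eps$. Outside an initial layer, the same accuracy holds with only Sobolev data and forcing. The power of $\eps$ is optimal: we give a fixed trigonometric forcing for which, along a sequence $\eps\to0$, no Lipschitz balance relation approximates the global attractor to better than $\exp(-C/\eps)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This article concerns the limit $\eps\to0$ in the primitive equations of the ocean (OPEs),
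\begin{equation}\label{q:ope}\begin{aligned}
 &\dy_t\vb+\frac1\eps\bigl[\vb^\perp+\nabla_2p\bigr]+\ub\cdot\nabla\vb=\mu\Delta\vb+f_{\vb},\\
 &\dy_t\rho-\frac1\eps w+\ub\cdot\nabla\rho=\mu\Delta\rho+f_\rho,\\
 &\nabla\cdot\ub=0,\qquad \rho=-p_z,
\end{aligned}\end{equation}
in the setting of Temam and Wirosoetisno \cite{tw07}. The velocity $\ub=(\vb,w)$ has horizontal part $\vb=(u,v)$, the density perturbation is $\rho$ and the pressure is $p$. We put $\vb^\perp=(-v,u)$, $\nabla_2=(\dy_x,\dy_y)$ and $\sgb=(-\dy_y,\dy_x)$. The viscosity $\mu>0$ is fixed and the forcing is steady. All fields are periodic with zero mean on a box $\Dom$ of sides $L_1$, $L_2$, $L_3$. The fields $\vb$, $p$, $f_{\vb}$ are even in $z$, and $w$, $\rho$, $f_\rho$ are odd. For each fixed $\eps$, strong solutions are global and keep their Sobolev regularity, and there is a global attractor \cite{cao-titi,ju,kobelkov,petcu}.

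The large terms in \eqref{q:ope} vanish on the {\em geostrophic\/} fields $(\vb,\rho)=(\sgb\psi,-\psi_z)$. At leading order these evolve by the quasi-geostrophic equation (QGE)
\begin{equation}\label{q:qge}
 \dy_tq+\sgb\psi\cdot\nabla_2q=\mu\Delta q+\sgb\!\cdot f_{\vb}-\dy_zf_\rho,\qquad q=\Delta\psi;
\end{equation}
see \cite{bmn,bourgeois-beale,embid-majda}. A {\em balance relation\/} refines this picture by expressing the whole state as a function of its geostrophic part. One would like to know how accurate such a relation can be.

The main theorem of \cite{tw07} gives the accuracy $\exp(-\sigma/\eps^{1/4})$ over a time of order one, for Gevrey forcing and well-prepared Gevrey data. The same authors later showed that, under Gevrey forcing, every solution eventually becomes exponentially balanced \cite{tw10}; see also their review \cite{tw11}. The exponent in these works is a fractional power of $1/\eps$, and its sharpness is left open in \cite[Remark~2]{tw07}.

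For analytic systems with finitely many slow variables, the error $\exp(-c/\eps)$ can be attained \cite{kristiansen-wulff,neishtadt}. In the other direction, numerical and asymptotic studies of low-order models \cite{lorenz-krishnamurthy,vanneste} and of an unbounded shear flow \cite{vanneste-yavneh} indicate that balanced motion emits waves of this size.

We prove that $\exp(-c/\eps)$ is the correct order for the OPEs. Theorem~\ref{t:gev} attains it for all $t\ge0$. Theorem~\ref{t:sob} shows that, outside an initial layer, Gevrey regularity is not needed. Theorem~\ref{t:low} gives a matching lower bound, and thereby an example in which no exact Lipschitz slow manifold contains the attractor.

\medskip
Let us fix the notation. The state $W=(\vb,\rho)$ lies in the space of fields with the above symmetries whose vertically averaged velocity is divergence-free. Projecting \eqref{q:ope} orthogonally on this space gives
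\begin{equation}\label{q:dW}
 \dy_tW=F(W):=f-\Ly W-B(W,W),\qquad \Ly:=\frac1\eps L-\mu\Delta .
\end{equation}
Here $B(W,W')$ is the projection of $\ub\cdot\nabla W'$, with $w=-\int_0^z\nabla_2\cdot\vb$, so that $(B(W,W'),W')=0$ in $L^2$.

The operator $L$ is antisymmetric and acts separately on each wavevector $k\ne0$. Its eigenvalues $\im\omega$ are given by $\omega=0$ and, if $k_3\neq0$, by $\omega=\pm|k|/|k_3|$; see \cite[\S3]{tw10}. A {\em mode\/} is a pair $\alpha=(k,\omega)$, and $W_\alpha$ is the corresponding coefficient of $W$ in an orthonormal eigenbasis. On this mode $\Ly$ is multiplication by
\[
 \lambda=\mu|k|^2+\im\omega/\eps .
\]
A mode is {\em slow\/} if $\omega=0$, and {\em fast\/} otherwise, in which case $|\omega|\ge1$. We split $W=W^\sw+W^\fs$ accordingly. The slow fields are the geostrophic ones. The fast fields are those whose linearised potential vorticity $q[W]:=\sgb\!\cdot\vb-\rho_z$ vanishes. The QGE is the equation $\dy_t\Wg=F(\Wg)^\sw$ for a slow field $\Wg$.

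\section{Regularity and Statement of the Main Results}\label{s:main}

We use the Sobolev and Gevrey norms
\[
 |W|_s^2:=\sum_\alpha|k|^{2s}|W_\alpha|^2,\qquad |W|:=|W|_0,\qquad \|W\|_\sigma:=|\e^{\sigma|\nabla|}W|_3 .
\]
With $k_0$ the smallest wavenumber, we set $\nu:=\mu k_0^2/2$ and $c_0:=\mu k_0/2$. The positive constants $c$ and $C$ may change from line to line. They never depend on $\eps$.

The coefficient $B(X,Y)_\alpha$ is a sum over triads $k'+k''=k$ of the products $X_{\alpha'}Y_{\alpha''}$, with factors of modulus at most $C|k'||k''|$. The usual convolution inequality therefore gives
\begin{equation}\label{q:B}
 |B(X,Y)|_{s-1}+|B(Y,X)|_{s-1}\le C|X|_r|Y|_s\qquad(r>5/2,\ 0\le s\le r).
\end{equation}
Often the coefficients will be functions, measured by seminorms which satisfy $\|gh\|_\alpha\le\|g\|_{\alpha'}\|h\|_{\alpha''}$ on triads. We then write
\[
 [X]_s^2:=\sum_\alpha|k|^{2s}\|X_\alpha\|_\alpha^2 ,
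\]
and \eqref{q:B} holds for $[\,\cdot\,]$ with the same constant.

The energy inequality bounds $|W(t)|$ and $\int_t^{t+1}|W|_1^2$ uniformly in $t$ and $\eps$. We need two further uniform estimates.

\begin{lemma}\label{t:loc}
Let $0\le\sigma'\le\sigma$ and $|\e^{\sigma|\nabla|}f|_2\le R$. For every $M$ there is a time $T_0(M)>0$, depending also on $R$, $\mu$ and $\Dom$, such that $\|W_0\|_{\sigma'}\le M$ implies
\[
 \|W(t)\|_{\sigma(t)}\le\|W_0\|_{\sigma'}+1,\qquad |W(t)|_4\le Ct^{-1/2}\qquad(0<t\le T_0),
\]
where $\sigma(t)=\min(\sigma,\sigma'+c_0t)$. If two solutions are bounded by $M$ in $H^3$ on $[0,T]$, their difference satisfies
\begin{equation}\label{q:diff}
 |X(t)|^2+t|X(t)|_1^2+\int_0^t|X|_1^2\le C(M,T)\,|X(0)|^2\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Take $\|g\|_\alpha=\sup_{t\le T_0}\e^{\sigma(t)|k|}|g(t)|$. Since $c_0|k|\le\mu|k|^2/2$, the Duhamel integral on a mode has norm at most $\min(T_0,2/(\mu|k|^2))\le C\sqrt{T_0}/|k|$. By \eqref{q:B}, Duhamel's formula is a contraction in $[\,\cdot\,]_3$ for small $T_0$. The bound $2/(\mu|k|^2)$ shows that its integral term is bounded in $H^4$. Finally, \eqref{q:diff} follows from the $L^2$ and $H^1$ energy estimates, in which $L$ drops out and the nonlinear terms have $L^2$ norm at most $C|X|_1$.
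\end{proof}

This proof applies also to the QGE, to complex data, and to data with coefficients in a commutative Banach algebra. In particular, the time-$T_0$ map is analytic on balls of $H^3$, with bounds independent of $\eps$.

\begin{lemma}\label{t:glob}
For every $R$ there is an $M\ge R$ with the following property. Given $\delta>0$, there are $\delta_0,T_*,\eps_0>0$ such that, for $|f|_2\le R$, $W_0\in H^3$ and $\eps\le\eps_0$, the bounds
\begin{equation}\label{q:glob}
 |W(t)|_3\le M,\qquad |W^\fs(t)|\le\delta
\end{equation}
hold {\rm(a)} for all $t\ge0$ if $|W_0|_3\le R$ and $|W_0^\fs|\le\delta_0$, and {\rm(b)} for all $t\ge T_*$ if $|W_0|_1\le R$.
\end{lemma}

\noindent
Closely related statements are found in \cite{bmn,tw10}. Since the uniformity in $\eps$ is essential here, we give a proof in \S\ref{s:reg}.

Let $\Ps$ be the projection on the slow modes with $|k|\le\kappa$. A {\em slaving map with cut-off $\kappa$\/} is a map $W^*$ from the range of $\Ps$ to $H^3$ such that $|W^*(S)-W^*(S')|\le2|S-S'|$. It defines the {\em imbalance\/}
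\[
 d(W):=|W-W^*(\Ps W)|,
\]
which is $3$-Lipschitz in $L^2$, and the finite-dimensional {\em balanced model\/}
\begin{equation}\label{q:model}
 \dy_t\tilde S+\Ps B\bigl(W^*(\tilde S),W^*(\tilde S)\bigr)=\mu\Delta\tilde S+\Ps f .
\end{equation}
Written for $\tilde q=q[\tilde S]$, this has the form of the higher-order QGE of \cite{tw07}.

\begin{theorem}\label{t:gev}
Let $\sigma,R>0$ and $\|f\|_\sigma\le R$. There are $c,C,\eps_0>0$, depending only on $\sigma$, $R$, $\mu$ and $\Dom$, and for each $\eps\le\eps_0$ a slaving map with $\kappa\le C/\eps$, such that the following holds.

{\rm(i)} If $S=\Ps S$ and $\|S\|_\sigma\le R$, then $\Ps W^*(S)=S$ and $|W^*(S)-S|_3\le1$. In particular $d(W^*(S))=0$.

{\rm(ii)} If $|W_0|_3\le R$ and $\|W_0^\sw\|_\sigma\le R$, then for all $t\ge t_0:=0$,
\begin{equation}\label{q:bal}
 d(W(t))\le C\e^{-\nu t}d(W_0)+C\e^{-c/\eps},
\end{equation}
and every solution of \eqref{q:model} satisfies
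\begin{equation}\label{q:pred}
 |W(t)-W^*(\tilde S(t))|\le C\e^{Ct}\bigl(d(W_0)+|\Ps W(t_0)-\tilde S(t_0)|+\e^{-c/\eps}\bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:sob}
Let $t_0,R>0$ and assume only that $|f|_2\le R$. There are $c,C,\eps_0>0$, depending only on $t_0$, $R$, $\mu$ and $\Dom$, and for each $\eps\le\eps_0$ a slaving map with $\kappa=(\mu\eps)^{-1/2}$, such that the following holds. The conclusion of {\rm(i)} is true whenever $S=\Ps S$ and $|S|_3\le R$. The estimates \eqref{q:bal} and \eqref{q:pred} are true for all $t\ge t_0$ whenever $|W_0|_3\le R$.
\end{theorem}

\begin{theorem}\label{t:low}
For every $\mu>0$ there are a box $\Dom$, a trigonometric polynomial $f$, a constant $C$ and a sequence $\eps_j\to0$ such that, for $\eps=\eps_j$, the global attractor contains two states $W$ and $W'$ with
\begin{equation}\label{q:low}
 |W-W'|\ge\e^{-C/\eps}\qquad\text{and}\qquad |(W-W')^\sw|\le C\eps\,|W-W'| .
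\end{equation}
Consequently, if $W^*$ is any function of the slow part with $L^2$ Lipschitz constant at most $1/(2C\eps)$, then $|W-W^*(W^\sw)|\ge\frac14\e^{-C/\eps}$ somewhere on the attractor.
\end{theorem}

\medskip\noindent{\bf Remarks.}

\noindent{\bf 1.} For data with $d(W_0)\le\e^{-c/\eps}$, Theorem~\ref{t:gev} replaces $\eps^{-1/4}$ in \cite[Theorem~1]{tw07} by $\eps^{-1}$. Balance then lasts for all time, and the pointwise error is at most $C\e^{-c/(2\eps)}$ up to the time $c/(2C\eps)$. Both slaving maps are real analytic on the balls in (i). The model has dimension $O(\eps^{-3})$ in Theorem~\ref{t:gev} and $O(\eps^{-3/2})$ in Theorem~\ref{t:sob}.

\noindent{\bf 2.} By the energy inequality and Lemma~\ref{t:glob}(b), the attractor is bounded in $H^3$ uniformly for small $\eps$. Letting $t\to\infty$ in Theorem~\ref{t:sob}, with $R$ large, gives $d\le C\e^{-c/\eps}$ on the attractor for every $f\in H^2$. By Theorem~\ref{t:low}, only the constants in this bound and in the last term of \eqref{q:bal} can be improved, even if all slow modes are retained.

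\noindent{\bf 3.} We do not determine the best $c$. The lower bound is for a particular box and forcing, along a sequence of $\eps$. Theorem~\ref{t:sob} makes no claim for $t<t_0$. The proofs use the fact that $\vb$ and $\rho$ have the same diffusivity, as they do in \cite{tw07}.

\section{Proof of Theorem~\ref{t:gev}}\label{s:gev}

As in \cite{matthies,tw07}, we truncate at a wavenumber depending on $\eps$. We then replace the asymptotic iteration of \cite{tw07} by a boundary value problem in imaginary time. Complex time is a classical tool for exponential estimates \cite{neishtadt}. Boundary value problems in real time underlie the method of optimal balance analysed in \cite{gmo}. The argument has three parts.

\smallskip\noindent * In imaginary time, viscosity is an isometry, while the fast modes grow or decay at a rate at least $1/\eps$. This allows a cut-off of order $1/\eps$.

\smallskip\noindent * The end conditions have an exponentially small effect at $t=0$, so the resulting manifold is almost invariant over a short time.

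\smallskip\noindent * Slow motion does not amplify fast perturbations. The local errors are therefore damped and can be summed.

\subsection{Construction of the Slaving Map}\label{s:con}

Take $M$ from Lemma~\ref{t:glob}, and put $T_0=T_0(M+2)$ and $\sigma_1=\min(\sigma,c_0T_0)$. Let $\By_0\subset\By$ be the closed balls of radii $M+1$ and $M+3$ for $\|\cdot\|_{\sigma_1}$ in the range of $\Ps$. For a large constant $K$, set
\[
 \tau=\frac{\sigma_1}{2K},\qquad \kappa=\frac1{4K\eps},
\]
and let $F^<$ be the Galerkin truncation of $F$ to $|k|\le\kappa$.

We solve $\dy_\theta Z=\im F^<(Z)$ for $|\theta|\le\tau$, prescribing $Z_\alpha(\theta_\alpha)=S_\alpha$ at $\theta_\alpha=\tau\operatorname{sgn}\omega$. Thus $Z^\sw(0)=S$, and each fast mode vanishes at one end. Equivalently,
\begin{equation}\label{q:fix}\begin{aligned}
 &Z_\alpha=\e^{-\im\lambda\theta}S_\alpha+I_\alpha\bigl(f-B(Z,Z)\bigr)_\alpha,\\
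 &I_\alpha g(\theta):=\im\int_{\theta_\alpha}^\theta\e^{-\im\lambda(\theta-\theta')}g(\theta')\,\dd\theta' .
\end{aligned}\end{equation}
We use two families of norms,
\[
 \|g\|_\alpha=\sup_\theta\e^{(\sigma_1-K|\theta|)|k|}|g(\theta)|,\qquad
 \|g\|'_\alpha=\sup_\theta\e^{-(K|k|+1/(4\eps))|\theta|}|g(\theta)| .
\]
The first is submultiplicative on triads. Since $K|\theta|\le\sigma_1-K|\theta|$, we also have $\|gh\|_\alpha'\le\|g\|_{\alpha'}\|h\|'_{\alpha''}$. Hence \eqref{q:B} holds also with $X$ measured by $[\,\cdot\,]$ and the other fields by $[\,\cdot\,]'$.

On a slow mode the kernel of $I_\alpha$ has modulus one, and the integration runs away from $\theta=0$. So $\|I_\alpha\|\le1/(K|k|)$ in both norms. On a fast mode the kernel is at most $\e^{-|\theta-\theta'|/\eps}$, and the weights change by a factor at most $\e^{|\theta-\theta'|/(2\eps)}$. So $\|I_\alpha\|\le2\eps\le1/(K|k|)$ in both norms.

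In each case $I_\alpha$ recovers the derivative lost in \eqref{q:B}. Fix $K$ so large that, on the ball $[Z]_3\le M+5$, the last term of \eqref{q:fix} has $[\,\cdot\,]_3$ norm at most $1$ and is $\frac12$-Lipschitz in each of $[\,\cdot\,]_3$, $[\,\cdot\,]_0'$ and $[\,\cdot\,]_1'$. For $\|S\|_{\sigma_1}<M+4$, equation \eqref{q:fix} then has a unique solution in that ball, analytic in $S$. Define
\[
 W^*(S):=Z(0),\qquad U(S):=W^*(S)-S .
\]
By uniqueness, $Z$ has the required parity in $z$, and $Z(-\theta)$ is the complex conjugate of $Z(\theta)$ for real $S$. So $W^*(S)$ is real. For $S,S'\in\By$ we have $\|U(S)\|_{\sigma_1}\le1$, and
\begin{equation}\label{q:U}\begin{aligned}
 &\Ps U(S)=0,\qquad |U(S)|_3\le1,\qquad |U(S)|\le C\sqrt\eps,\\
 &|W^*(S)-W^*(S')|\le2|S-S'|,\qquad |U(S)-U(S')|\le C\sqrt\eps\,|S-S'|_1 .
\end{aligned}\end{equation}
The bound $\|I_\alpha\|\le2\eps$ in fact gives $\eps$ in place of $\sqrt\eps$, but the weaker form will also hold in \S\ref{s:sob}.

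We extend $W^*$ outside $\By$ by composing it with the $L^2$ nearest-point projection on the convex set $\By$. This gives a slaving map which is bounded in $H^3$ and satisfies (i).

\subsection{Local Error Bounds}

For $S\in\By$, consider
\[
 E(\theta):=F^<(Z(\theta))-\FD_SZ(\theta)\,\Ps F(W^*(S)).
\]
Both terms solve the equation for $Z$ linearised about $Z$, and $E^\sw(0)=0$. On a fast mode $Z_\alpha(\theta_\alpha)=0$, so $E_\alpha(\theta_\alpha)$ is the value of $(f-B(Z,Z))_\alpha$ at $\theta_\alpha$. These values are bounded in $\ell^2$. Now
\[
 E_\alpha=\e^{-\im\lambda(\theta-\theta_\alpha)}E_\alpha(\theta_\alpha)-I_\alpha\bigl(B(Z,E)+B(E,Z)\bigr)_\alpha .
\]
Since $|\theta-\theta_\alpha|+|\theta|\ge\tau$ on fast modes, we get $[E]'_0\le C\e^{-\tau/(4\eps)}+\frac12[E]_0'$. The part of $F(W^*)$ with $|k|>\kappa$ has $L^2$ norm at most $C\e^{-\sigma_1\kappa}$. Adding it to $E(0)$, we find
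\begin{equation}\label{q:res}
 \mathcal R:=F(W^*)-\FD W^*\,\Ps F(W^*),\qquad |\mathcal R|\le C\e^{-c/\eps}\quad\text{on }\By .
\end{equation}

Let $W'$ solve \eqref{q:dW} with $W'(0)=W^*(S)$ and $S\in\By_0$. By Lemma~\ref{t:loc}, $\|W'\|_{\sigma_1}\le M+3$ on $[0,T_0]$. The field $X=W'-W^*(\Ps W')$ satisfies $X(0)=0$, $\Ps X=0$ and
\[
 \dy_tX+\Ly X=-(1-\FD W^*\,\Ps)\bigl(B(W',X)+B(X,W^*)\bigr)+\mathcal R .
\]
The right-hand side has $L^2$ norm at most $C|X|_1+|\mathcal R|$. An energy estimate therefore gives
\begin{equation}\label{q:local}
 \Ps W'(t)\in\By\qquad\text{and}\qquad d(W'(t))\le C\e^{-c/\eps}
\end{equation}
for $0\le t\le T_0$.

\subsection{Damping and Uniform Regularity}\label{s:reg}

In this subsection we assume only that $|f|_2\le R$. The next lemma expresses the known absence of fast--fast--slow resonances \cite{embid-majda}, which is also the key to \cite{tw10}. We derive it from Ertel's theorem.

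\begin{lemma}\label{t:avg}
Let $S(t)$ be slow, with $|S|_3+|\dy_tS|\le M$ on $[0,T]$, and let
\[
 \sup_{[0,T]}|X|^2+\int_0^T\bigl(|X|_1^2+|\dy_tX+\eps^{-1}LX|_{-3}^2\bigr)\,\dd t\le a^2 .
\]
If $i,j\in\{\sw,\fs\}$ are not both $\sw$, then the integrals of $(B(X^i,S),X^j)$ and $(B(S,X^i),X^j)$ over any $[0,t]\subset[0,T]$ are $o(1)\,a^2$ as $\eps\to0$, uniformly for fixed $M$ and $T$.
\end{lemma}

\begin{proof}
By \eqref{q:B}, both forms are bounded by
\[
 C|S|_{11/4}\min\bigl(|X^i|_1|X^j|,\ |X^i||X^j|_1\bigr).
\]
Truncating $S$ and $X$ to $|k|\le N$ thus changes the integrals by at most $CN^{-1/4}a^2$.

For the truncated fields, we claim that each form equals $\FD_X\Theta(S,X)\,LX$ for some $\Theta$ which is linear in $S$, quadratic in $X$ and independent of $\eps$. If exactly one argument is fast, $\Theta$ is obtained by replacing $X^\fs$ with $L^{-1}X^\fs$. Also $(B(S,X^\fs),X^\fs)=0$.

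For the remaining form, put $Q(W)=\vb_z\cdot\sgb\rho-\rho_z\sgb\!\cdot\vb$. Ertel's theorem says that $\dy_t+\ub\cdot\nabla$ annihilates $q[W]+\eps Q(W)$ when $\dy_tW=-\eps^{-1}LW-B(W,W)$. The terms of order $\eps^0$ in this identity are
\[
 q[B(W,W)]=\ub\cdot\nabla q[W]-\FD Q(W)\,LW .
\]
Writing $S=(\sgb\psi,-\psi_z)$ and using $q[X^\fs]=0$, we obtain
\[
 (B(X^\fs,S),X^\fs)=-(S,B(X^\fs,X^\fs))=(\psi,q[B(X^\fs,X^\fs)])=-(\psi,\FD Q(X^\fs)LX^\fs).
\]
So $\Theta=-(\psi,Q(X^\fs))$ will do, and the claim is proved. Finally,
\[
 \FD_X\Theta\,LX=\eps\Bigl(-\ddt\Theta+\Theta(\dy_tS,X)+\FD_X\Theta\,(\dy_tX+\eps^{-1}LX)\Bigr)
\]
has integral at most $C_N\eps a^2$. Let $\eps\to0$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{t:damp}
Given $M,T,\vartheta>0$, there is a $\delta>0$ such that, for small $\eps$, the difference $X$ of two solutions obeying \eqref{q:glob} on $[0,T]$ satisfies $|X^\fs(t)|\le(\e^{-2\nu t}+\vartheta)|X(0)|$ there.
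\end{lemma}

\begin{proof}
With $\bar W$ the mean of the two solutions,
\[
 \ddt\bigl(\e^{4\nu t}|X^\fs|^2\bigr)\le-2\e^{4\nu t}\bigl(B(\bar W,X)+B(X,\bar W),X^\fs\bigr).
\]
By \eqref{q:diff}, Lemma~\ref{t:avg} applies with $a=C|X(0)|$ and $S=\e^{4\nu t}\bar W^\sw$. Since $|\bar W^\fs|_{11/4}\le C\delta^{1/12}$, the terms with $\bar W^\fs$ contribute at most $C\delta^{1/12}a^2$ to the integral.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:glob}]
Let $\Wg$ solve the QGE with datum $W_0^\sw$. The $L^2$ estimate for $q$ in \eqref{q:qge}, followed by the usual higher estimates, shows that the QGE is globally well posed for data in $H^1$. Its solutions are bounded in $H^3$ for $t\ge1$, and for $t\ge0$ if the data are bounded in $H^3$. It has an absorbing ball in $H^3$, of radius $R_0$ say.

Where $\Wg$ is bounded in $H^3$, put $\hat W=\Wg+\Ly^{-1}g$ with $g=(f-B(\Wg,\Wg))^\fs$. Then $|g|_2+|\dy_tg|\le C$, so $|\hat W-\Wg|_2\le C\eps$ and $|\hat W-\Wg|_3\le C\sqrt\eps$. It follows that $r=F(\hat W)-\dy_t\hat W$ satisfies $|r|\le C\eps$. For $X=W-\hat W$ we have
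\begin{equation}\label{q:rel}
 \frac12\ddt|X|^2+\mu|X|_1^2=-(B(X,\hat W),X)+(r,X).
\end{equation}

(a) We may assume $R\ge R_0+1$. Choose $M$ with $|\Wg|_3\le M-2$ for all data considered. Then choose $T\ge T_0(M)$ with $|\Wg(T)|_3\le R-1$ and $\e^{-2\nu T}\le\frac14$. By \eqref{q:rel} and Gronwall's inequality,
\begin{equation}\label{q:qg1}
 |W-\Wg|\le C(|W_0^\fs|+\eps)\qquad\text{on }[0,T].
\end{equation}
Suppose that $|W|_3\le M$ up to a time $t\le T$. If $t<T_0(M)$, Lemma~\ref{t:loc} gives $|W(t)|_3\le M-1$. Otherwise it bounds $W(t)$ and $\Wg(t)$ in $H^4$, and interpolation with \eqref{q:qg1} gives $|W(t)-\Wg(t)|_3\le1$ for small $\delta_0$ and $\eps$. By continuity, $|W|_3\le M$ on $[0,T]$ and $|W(T)|_3\le R$.

Now compare $W$, by Lemma~\ref{t:damp}, with the solution of \eqref{q:dW} with datum $W_0^\sw$. The fast part of the latter is $O(\eps)$ by \eqref{q:qg1}. We obtain $|W^\fs(T)|\le\frac12|W_0^\fs|+C\eps$. The argument can thus be repeated on successive intervals of length $T$, and it gives $|W^\fs|\le C(\delta_0+\eps)$ for all time.

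(b) Fix $T\ge2$. We first show that $W^\sw-\Wg\to0$ in $L^2(0,T;L^2)$ as $\eps\to0$, uniformly in the data. It suffices to consider sequences along which $W_0$ and $f$ converge weakly. The fields $W^\sw$ are bounded in $L^\infty L^2\cap L^2H^1$, and their time derivatives are bounded in $L^2H^{-3}$. So a subsequence converges in $L^2L^2$. By Lemma~\ref{t:avg}, with $X=W$ and $S$ a test field, the limit is a weak solution of \eqref{q:qge} with $q\in L^2L^2$ and velocity in $L^2H^1$.

Regard \eqref{q:qge} as a linear equation with this velocity. It has at most one solution in $L^2L^2$: mollification produces a commutator which tends to zero in $L^1L^1$ \cite[Lemma~II.1]{diperna-lions}, and the equation contracts $L^1$. It also has a solution in $L^\infty L^2\cap L^2H^1$. The limit is therefore the unique strong solution of the QGE with the limiting data. The fields $\Wg$ have the same limit.

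Lemma~\ref{t:avg} now shows that the right-hand side of \eqref{q:rel} has integral $o(1)$ over $[1,T]$. For small $\eps$ there is thus a $t'\in[1,T]$ with $|X(t')|_1\le CT^{-1/2}$, where $C$ is independent of $T$. The horizontal Ladyzhenskaya inequality gives $|B(X,Y)|^2\le C|X|_1|X|_2|Y|_1|Y|_2$, and hence
\begin{align*}
 &\ddt|X|_1^2+\mu|X|_2^2\le C|X|_1|X|_2^2+C(|X|_1^2+\eps^2),\\
 &\ddt|W|_2^2+\mu|W|_3^2\le C(1+|W|_1^2|W|_2^4).
\end{align*}
For large $T$, the first inequality gives $|X|_1\le C(T^{-1/2}+\eps)$ on $[t',t'+2]$ and bounds $\int|W|_2^2$ over this interval. The second inequality and the uniform Gronwall lemma then give a time in this interval at which $|W|_3\le R'$, with $R'$ independent of $T$. Taking $T$ large, we can apply (a), with $R'$ for $R$, from that time on.
\end{proof}

\subsection{Long-time Error Bounds}\label{s:long}

The first step uses only \eqref{q:U}, the bound $\kappa^{-1}\le C\sqrt\eps$, and \eqref{q:local} on a fixed interval $[T_1,2T_1]$. Here we take $T_1=T_0/2$.

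Suppose that \eqref{q:glob} holds and that $\Ps W(t)\in\By_0$ for all $t\ge t_1$. Given such a $t$, let $W'$ be the solution equal to $W^*(\Ps W(t))$ at time $t$. By Lemma~\ref{t:glob}(a), $W'$ also obeys \eqref{q:glob}, with a larger $M$. The difference $X=W-W'$ satisfies $|X(t)|=d(W(t))$. At time $t+T$, with $T\in[T_1,2T_1]$,
\begin{align*}
 d(W)&\le d(W')+|(1-\Ps)X|+|U(\Ps W)-U(\Ps W')|\\
 &\le C\e^{-c/\eps}+|X^\fs|+C\sqrt\eps\,|X|_1 .
\end{align*}
Fix $\delta$ small. For small $\eps$, Lemma~\ref{t:damp} and \eqref{q:diff} give
\[
 d(W(t+T))\le\e^{-\nu T}d(W(t))+C\e^{-c/\eps}.
\]
Every time span of at least $T_1$ is a multiple of some $T\in[T_1,2T_1]$. Summing a geometric series, we get
\begin{equation}\label{q:iter}
 d(W(t))\le\e^{-\nu(t-t_1)}d(W(t_1))+C\e^{-c/\eps}\qquad(t\ge t_1+T_1).
\end{equation}

Suppose first that $|W_0^\fs|\le\delta_0$. By Lemmas \ref{t:loc} and~\ref{t:glob}, we may take $t_1=T_0$. Since also $\Ps W_0\in\By_0$, we can compare $W$ with $W'$ on $[0,T_0]$ and again on $[T_0,2T_0]$. By \eqref{q:diff} and \eqref{q:local}, this gives $d(W(t))\le Cd(W_0)+C\e^{-c/\eps}$ for $t\le2T_0$. Together with \eqref{q:iter}, this proves \eqref{q:bal}.

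Next, $Y=\Ps W-\tilde S$ satisfies $|W-W^*(\tilde S)|\le d(W)+2|Y|$. By \eqref{q:B} with $s=0$,
\[
 \frac12\ddt|Y|^2+\mu|Y|_1^2\le C\bigl(d(W)+|Y|\bigr)|Y|_1 ,
\]
and Gronwall's inequality gives \eqref{q:pred}.

Suppose finally that $|W_0^\fs|>\delta_0$. Then $d(W_0)\ge\delta_0/2$ for small $\eps$, while the left-hand sides of \eqref{q:bal} and \eqref{q:pred} are bounded by the energy inequality. So only \eqref{q:bal} for large $t$ needs proof, and it follows from \eqref{q:iter} with $t_1=T_*+T_0$. \qed

\section{Proof of Theorem~\ref{t:sob}}\label{s:sob}

Without Gevrey regularity the high modes cannot be discarded, so we slave them too. We work on a disc in complex time, and require one time derivative of each slaved mode to vanish at the centre. This is a form of the bounded-derivative or zero-derivative principle \cite{gkkz,kreiss,lorenz}. The new point is that the order of the derivative depends on the mode and is proportional to $|\lambda|$.

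\subsection{Construction of the Slaving Map}

Let $\Ay$ be the Banach algebra of power series $g=\sum g_m\zeta^m$ with $\|g\|=\sum|g_m|<\infty$.

\begin{lemma}\label{t:ode}
Let $\xi\in\Comp\setminus\{0\}$ and $l=\lfloor|\xi|\rfloor$. For $g\in\Ay$, the equation $\xi a-\dy_\zeta a=g$ has a unique solution in $\Ay$ with $a_l=0$. It satisfies $\|a\|\le C|\xi|^{-1/2}\|g\|$, where $C$ is absolute.
\end{lemma}

\begin{proof}
No coefficient of $\e^{\xi\zeta}$ vanishes, which gives uniqueness. For the rest it suffices to treat $g=\zeta^j$. Put $p_m=|\xi|^m/m!$ and solve $\xi a_m-(m+1)a_{m+1}=g_m$. If $j\ge l$, the solution is supported on $m>j$. If $j<l$, it is supported on $m\le j$. On its support, $|a_m|=p_m/(|\xi|p_j)$.

The ratios $p_{m+1}/p_m$ decrease with $m$. So in both cases the sum of $p_m/p_j$ over the support is at most the corresponding sum for $j=l$. For $|\xi|\ge1$, Stirling's formula gives $\|a\|\le\e^{|\xi|}/(|\xi|p_l)\le C|\xi|^{-1/2}$. For $|\xi|<1$, we have $\|a\|\le(\e^{|\xi|}-1)/|\xi|\le2$.
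\end{proof}

Take $M$ from Lemma~\ref{t:glob} and $\kappa=(\mu\eps)^{-1/2}$. The slaved modes, that is, those outside the range of $\Ps$, have $|\lambda|\ge1/\eps$. Let $\By_0\subset\By$ now be the closed $H^3$ balls of radii $M$ and $M+3$ in the range of $\Ps$. For a small constant $\tau\le t_0/3$, identify functions of $t=\tau(1-\zeta)$ with series in $\zeta$, and measure every mode in $\Ay$.

We define a right inverse $J_\alpha$ of $\dy_t+\lambda$. On a slaved mode, we require the coefficient of order $\lfloor\tau|\lambda|\rfloor$ to vanish. On a retained mode, we require the value at $t=0$ to vanish. The second solution is obtained from the first by subtracting a multiple of $\e^{-\lambda t}$, which has norm $1$ in $\Ay$ because $\lambda>0$. By Lemma~\ref{t:ode}, in both cases
\[
 \|J_\alpha\|\le C(\tau/|\lambda|)^{1/2}\le C\sqrt\tau/|k| ,
\]
and $\|J_\alpha\|\le C\sqrt\eps$ on slaved modes.

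For small $\tau$, the equation
\begin{equation}\label{q:fix2}
 Z=\e^{-t\Ly}S+J\bigl(f-B(Z,Z)\bigr)
\end{equation}
is solved as in \S\ref{s:con}. On the ball $[Z]_3\le M+5$, its last term has $[\,\cdot\,]_3$ norm at most $1$ and is $\frac12$-Lipschitz in $[\,\cdot\,]_s$ for $s=0,1,3$. Let $W^*(S)$ be the value of $Z$ at $t=0$. It is real and symmetric by uniqueness, and it satisfies \eqref{q:U}. We extend it outside $\By$ as before.

\subsection{Regularity in Time}

Let $W'$ be the solution with $W'(0)=W^*(S)$, where $S\in\By_0$. It equals $Z$ on $[0,2\tau]$. Assume that $6\tau\le T_0(M+1)$, and apply Lemma~\ref{t:loc} to the $\Ay$-valued datum $Z$. For real $\zeta\in[-1,1]$, the resulting solution at time $t'$ is $W'(t'+\tau(1-\zeta))$. Hence there are numbers $a_\alpha$ with $|a|_3\le M+2$ such that
\begin{equation}\label{q:rad1}
 \sum_{m\ge0}\frac{\tau^m}{m!}|\dy_t^mW'_\alpha(t)|\le a_\alpha\qquad(\tau\le t\le7\tau).
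\end{equation}

We claim that the radius $\tau$ improves to $t/2$ for derivatives of order up to $n:=\lfloor\tau/(100\eps)\rfloor$. More precisely, there are numbers $b_\alpha$ with $|b|_3\le M+3$ such that
\begin{equation}\label{q:rad2}
 \sum_{m\le n}\frac{(t/2)^m}{m!}|\dy_t^mW'_\alpha(t)|\le b_\alpha\qquad(\tau\le t\le7\tau).
\end{equation}
To prove this we rescale time, as in \cite{angenent}. Let $Y(t,\zeta)$ be the Taylor series in $\zeta$ of $W'(t(1+\zeta))$, and put $G=f-B(Y,Y)$. Then
\begin{equation}\label{q:Y}
 \dy_tY=(1+\zeta)(G-\Ly Y),\qquad \dy_\zeta Y=t\,(G-\Ly Y).
\end{equation}
Use the seminorm $\|g\|_*=\sum_{m\le2n}\gamma_m|g_m|$, where $\gamma_m=2^{-m}$ for $m\le n$ and $\gamma_m=2^{-n}25^{n-m}$ for $m\ge n$. It is submultiplicative, because $\gamma_0=1$ and $\gamma_{m+1}/\gamma_m$ is non-increasing. By \eqref{q:rad1}, $\|Y_\alpha(\tau)\|_*\le a_\alpha$, and the $m$th coefficient of $Y_\alpha(t)$ is at most $7^ma_\alpha$.

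For a fast mode we use the second equation in \eqref{q:Y}. Since $7^{2n}\gamma_{2n}\le1$,
\[
 \|\dy_\zeta Y_\alpha\|_*\le50n\|Y_\alpha\|_*+21n\,a_\alpha .
\]
As $t|\lambda|\ge100n$ and $|\lambda|^2\ge\mu|k|^2/\eps$, it follows that
\[
 \|Y_\alpha\|_*\le a_\alpha+C\sqrt\eps\,|k|^{-1}\|G_\alpha\|_* .
\]
For a slow mode we integrate the first equation from $t=\tau$. Since $\|\e^{-(1+\zeta)\lambda t}\|_*\le\e^{-\lambda t/2}$,
\[
 \|Y_\alpha(t)\|_*\le a_\alpha+C\sqrt\tau\,|k|^{-1}\sup_{[\tau,t]}\|G_\alpha\|_* .
\]
Put $b_\alpha(t)=\sup_{[\tau,t]}\|Y_\alpha\|_*$. The function $|b(t)|_3$ is continuous by dominated convergence, is at most $M+2$ at $t=\tau$, and satisfies
\[
 |b|_3\le M+2+C(\sqrt\tau+\sqrt\eps)(R+|b|_3^2),
\]
with $C$ independent of $\tau$. For small $\tau$ and $\eps$ it therefore stays below $M+3$. This proves \eqref{q:rad2}, and we now fix $\tau$.

\subsection{Error Bounds}

Let $T\in[3\tau,6\tau]$, and let $\tilde Z$ be the Taylor polynomial of degree $n-1$ of $\zeta\mapsto W'(T+\tau-\tau\zeta)$. By \eqref{q:rad2} on $[T,T+\tau]$ and Taylor's formula,
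\[
 |W'(T)-\tilde Z(1)|_3\le(M+3)(2/3)^n .
\]

Since $T+\tau\ge4\tau$, the Taylor coefficients $\tilde Z_m$ of this function also satisfy $\sum_{m\le n}2^m|\tilde Z_{m,\alpha}|\le b_\alpha$. The residual $r=-\tau^{-1}\dy_\zeta\tilde Z-F(\tilde Z)$ consists of $n\tau^{-1}\tilde Z_n\zeta^{n-1}$ and of the terms of degree at least $n$ in $B(\tilde Z,\tilde Z)$. Hence $[r]_2\le Cn2^{-n}$.

On a slaved mode $\lfloor\tau|\lambda|\rfloor\ge n$, so $\tilde Z$ meets the side conditions exactly. It therefore solves \eqref{q:fix2} with $f+r$ in place of $f$, and with $S'=\Ps\tilde Z(1)\in\By$ in place of $S$. The contraction property gives $|\tilde Z(1)-W^*(S')|_3\le Cn2^{-n}$. Thus $d(W'(T))\le C(2/3)^n$, which is \eqref{q:local} on $[3\tau,6\tau]$.

The argument of \S\ref{s:long} now applies with $T_1=3\tau\le t_0$. In \eqref{q:iter} we take $t_1=0$ if $|W_0^\fs|\le\delta_0$, and $t_1=T_*$ otherwise. This gives \eqref{q:bal} and \eqref{q:pred} for $t\ge t_0$. \qed

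\section{Proof of Theorem~\ref{t:low}}\label{s:low}

By rescaling $t$, $W$ and $\eps$, we may take $\mu=1$. In this section $\nabla$ and $\Delta$ are horizontal, and $\langle\cdot\rangle$ is the horizontal mean. The plan is as follows.

\smallskip\noindent * A two-dimensional Navier--Stokes flow solves \eqref{q:ope} for every $\eps$ and is exactly slow. We choose one which connects two steady states.

\smallskip\noindent * A $z$-dependent time shift of this flow emits an inertial oscillation. For a deep box, its amplitude is at leading order a Fourier transform, which cannot decay faster than exponentially.

\smallskip\noindent * A subharmonicity argument transfers this lower bound to some fixed depth.

\smallskip\noindent * The oscillation outlives the slow part of the perturbation, and this gives \eqref{q:low}.

\subsection{Construction of a Connecting Orbit}

Consider
\begin{equation}\label{q:nse}
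 \dy_tV+V\cdot\nabla V+\nabla\Pi=\Delta V+f,\qquad V=\sgb\Psi,
\end{equation}
with $L_2=2\pi$ and $L_1=2\pi/a$. Its solutions solve \eqref{q:ope} with $\rho=0$ and $p=\Psi+\eps\Pi$.

We use two known facts about the Kolmogorov flow $V=f=f_0:=(A\sin y,0)$, for $a<1$ close to $1$.

\smallskip\noindent(K1) At a critical $A>0$, the linearisation has a two-dimensional kernel, with $x$-wavenumbers $\pm a$. The rest of its spectrum lies in the open left half-plane \cite{meshalkin-sinai,yudovich}.

\smallskip\noindent(K2) The curve of steady states bifurcating there, with stream functions even under $(x,y)\mapsto(-x,-y)$, is a non-degenerate supercritical pitchfork \cite{matsuda-miyatake}.

\smallskip
The critical eigenvalue is semisimple and crosses transversally. Indeed, with $\kappa_n=a^2+n^2$, the eigenvalue problem for a growth rate $s$ is
\[
 A_nd_n+d_{n-1}-d_{n+1}=0,\qquad A_n=\frac{2\kappa_n(\kappa_n+s)}{Aa(\kappa_n-1)},
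\]
and the adjoint null vector is $(-1)^nd_n$. At $s=0$ we have $\sum A_nd_n^2=0$, and only $A_0$ is negative. So $\sum(-1)^n\dy_sA_n\,d_n^2<0<\sum(-1)^n\dy_AA_n\,d_n^2$.

Fix $A$ slightly above the critical value. By exchange of stability \cite{crandall-rabinowitz}, there is a steady state $V_*$ with $\dy_xV_*\ne0$ which is linearly stable, apart from the simple zero eigenvalue due to translation. Its translates $V_*(x+\theta,y)$ form a normally attracting circle.

Now take $f=f_0+\delta g$. The circle persists for small $\delta$ \cite[Ch.~9]{henry}, and carries the flow $\dot\theta=\delta\,(g,e^*(\cdot+\theta))+o(\delta)$, with error small in $C^1$. Here $e^*$ is the adjoint null vector with $(e^*,\dy_xV_*)=1$. It contains a Fourier mode which depends on $x$, and we let $g$ be a real divergence-free mode of this kind. The leading term is then a non-zero sinusoid in $\theta$.

We obtain an orbit $V(t)$ from a steady state $V_-$ to a linearly stable steady state $V_+$. The spectrum at $V_-$ consists of a simple eigenvalue $\gamma>0$ and a part in the open left half-plane. As $\delta\to0$ we have $\gamma\to0$ and, after a translation, $V_-\to V_*$. The suitably normalised unstable eigenfunction tends to $\dy_xV_*$.

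The unstable manifold of $V_-$ is an analytic curve, on which the flow can be linearised analytically. So $V$ is a convergent power series in $\e^{\gamma t}$ near $t=-\infty$. Moreover, $V$ extends to a bounded holomorphic function on a complex strip around the real $(x,y,t)$-space \cite{foias-temam}.

Put $D=\dy_t+V\cdot\nabla-\Delta$, and denote $\dy_t$ also by a dot. Identifying mean vectors in $\Real^2$ with complex numbers, define
\[
 G_0=\langle V\,D\dot\Psi\rangle,\qquad G_1=\langle V\,D\dot\Pi\rangle,\qquad G=\im\dot G_0+G_1 .
\]
These functions and their derivatives decay exponentially as $t\to\pm\infty$.

\begin{lemma}\label{t:mel}
For small $\delta>0$, the transform $\hat G(\xi)=\int\e^{\im\xi t}G(t)\,\dd t$ satisfies
\[
 \limsup_{\xi\to+\infty}\,\xi^{-1}\log|\hat G(\xi)|>-\infty .
\]
\end{lemma}

\begin{proof}
We first show that $G\not\equiv0$. After normalisation, the coefficient of $\e^{\gamma t}$ in $G$ tends to $\langle V_*(V_*\cdot\nabla-\Delta)\dy_x\Pi_*\rangle$ as $\delta\to0$. Drop the stars, and let $V^1$ be the first component of $V$. By the steady equation and $\dy_xf_0=0$, the real part of this limit is
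\[
 -\langle\Pi_x(V\cdot\nabla V^1+\Delta V^1)\rangle=\langle\Pi_x^2\rangle+2\langle V^1_x\,\Delta\Pi\rangle .
\]
The matrix $\nabla V$ is traceless, so its square is $-\det\nabla V$ times the identity. Hence $\Delta\Pi=2\det\nabla V$ and $V_x\cdot\nabla V=(-\det\nabla V,0)$. Since $V_x$ solves the linearised steady equation, its energy identity gives $\langle V_x^1\det\nabla V\rangle=\langle|\nabla V_x|^2\rangle$. The real part is therefore
\[
 \langle\Pi_x^2\rangle+4\langle|\nabla V_x|^2\rangle>0 .
\]

Suppose now that the lemma fails. By Fourier inversion, $G$ extends holomorphically to the upper half-plane and is bounded on each horizontal strip there. For $\operatorname{Re}t\ll0$ the extension is a power series in $\e^{\gamma t}$, so it has period $2\pi\im/\gamma$ everywhere. It thus extends to a bounded entire function, which must be zero. This is a contradiction.
\end{proof}

Fix such a $\delta$. There are $C_0>0$ and a sequence $\eps\to0$ along which
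\begin{equation}\label{q:mel}
 \eps^2|\hat G(1/\eps)|\ge2\e^{-C_0/\eps}.
\end{equation}
Put $\Gamma=\sup|\nabla V|$. Fix $\beta\in(0,\gamma)$ such that the propagator of \eqref{q:nse} linearised about $V$ is bounded by $C\e^{-3\beta(t-t')}$, in $L^2$ and in $H^1$, for $t\ge t'\ge0$.

\subsection{Three-dimensional Perturbations}

Let $m=2\pi/L_3$ and $\eta=m^2$; the depth $L_3$ is still to be chosen. For functions $\vb$ and $h$ of $(x,y,t)$ with $\langle h\rangle=0$, put
\[
 Y=(\vb\cos mz,\ mh\sin mz).
\]
Then $\e^{-\eta t}Y$ solves \eqref{q:ope} linearised about $V$ if
\begin{equation}\label{q:lin}
 D\vb+\vb\cdot\nabla V+\frac1\eps(\vb^\perp+\nabla h)=0,\qquad
 \eps\eta\,Dh+\nabla\cdot\vb=0 .
\end{equation}
The $L^2$ norm grows at most like $\e^{\Gamma t}$, both for \eqref{q:lin} and for the full linearised equations.

Write $\vb=b(t)+\sgb\psi+\eps\nabla\phi$, where $\psi$ and $\phi$ have zero mean. Let $D_0=\dy_t-\Delta$ and $N\vb=V\cdot\nabla\vb+\vb\cdot\nabla V$. Let $\mathbb P$ be the projection on divergence-free fields of zero mean. The first equation in \eqref{q:lin} splits into
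\begin{equation}\label{q:split}\begin{aligned}
 &\dot b+\eps^{-1}b^\perp=\eps\langle V\Delta\phi\rangle,\\
 &(D_0+\mathbb PN)\sgb\psi=-\sgb\phi-\mathbb PN(b+\eps\nabla\phi),\\
 &h=\psi-\eps\Delta^{-1}\nabla\cdot N\vb-\eps^2D_0\phi .
\end{aligned}\end{equation}
The second becomes $\phi=-\eta\Delta^{-1}Dh$. The system \eqref{q:split} does not contain $\eta$. For $\phi=0$ it has the solution $\vb=\dot V$, $h=h_0:=\dot\Psi+\eps\dot\Pi$.

We now solve \eqref{q:split} for given $\phi$. Assume $\eps\le\beta$ and put $\varpi(t)=\min(\e^{\beta t},\e^{\eps t})$. Let $g_\theta$ denote the translate of $g$ by $\theta$ in the variables $(x,y,t)$. If $g_\theta$ extends holomorphically to the ball $|\theta|<r$ in $\Comp^3$, set
\[
 \|g\|_{s,r}=\sup_{|\theta|<r}\,\sup_{t\in\Real}\,|g_\theta(t)|_{H^s}/\varpi(t).
\]
We integrate the first equation of \eqref{q:split} from $-\infty$. Since $\int_{-\infty}^t\varpi\le\varpi(t)/\eps$, this gives $\|b\|_{0,r}\le C\|\phi\|_{2,r}$ for small $r$.

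Next consider $(D_0+\mathbb PN)X=g$ with $|g(t)|\le\varpi(t)$. Relative to the weight $\e^{\beta t}$, this equation has an exponential dichotomy on $t\le0$, with unstable space spanned by $\dot V$ \cite[\S7.6]{henry}. It is exponentially stable on $t\ge0$. It therefore has solutions with $|X(t)|_1\le C\varpi(t)$, where $C$ is independent of $\eps$, and they are unique up to multiples of $\dot V$. We select one by requiring $\int\e^{-t^2}(X,\dot V)\,\dd t=0$.

Translating $V$ and this functional by a small complex $\theta$ perturbs the invertible problem holomorphically, and by $O(|\theta|)$ in norm. A Neumann series then gives an $r_0>0$ such that $\|X\|_{1,r}\le C\|g\|_{0,r}$ for $r\le r_0$. The same argument, with $g=0$ and a non-zero value of the functional, gives $\|\dot V\|_{1,r_0}\le C$.

In this way $\vb$ and $h$ become linear functions of $\phi$, and
\[
 \|\vb\|_{1,r}+\|D\psi\|_{0,r}\le C\|\phi\|_{2,r}.
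\]
Define $\Ty\phi=-\Delta^{-1}Dh$. In the $L^2$ norm of $Dh$, the term carrying $\eps$ requires one more derivative than is controlled, and the term carrying $\eps^2$ requires two. Cauchy's estimate thus gives
\begin{equation}\label{q:T}
 \|\Ty\phi\|_{2,r'}\le C\Bigl(1+\frac\eps{r-r'}\Bigr)^2\|\phi\|_{2,r}\qquad(0<r'<r\le r_0).
\end{equation}

After adding the solution $(\dot V,h_0)$, it remains to solve $\phi=\eta(\phi_1+\Ty\phi)$, where $\phi_1=-\Delta^{-1}Dh_0$ and $\|\phi_1\|_{2,r_0/2}\le C$. Let $K\ge1$ and $n=\lceil K/\eps\rceil$. Applying \eqref{q:T} with steps $r_0/(4n)$, we find
\[
 \|\Ty^j\phi_1\|_{2,r_0/4}\le C(C_1K^2)^j\qquad(0\le j\le n),
\]
with $C_1$ independent of $K$. For $0<\eta\le\eta_0:=1/(\e C_1K^2)$, put
\[
 \phi=\sum_{j=1}^n\eta^j\,\Ty^{j-1}\phi_1 .
\]
The error in the equation for $\phi$ is $\eta^{n+1}\Ty^n\phi_1$. The corresponding field $Y^{\rm a}$, with $(\dot V,h_0)$ included, therefore satisfies $|Y^{\rm a}(t)|_3\le C\varpi(t)$. It solves \eqref{q:lin}, written as an evolution equation for $Y$, up to an $H^3$ residual of at most $C\e^{-K/\eps}\varpi(t)$. From now on multiplicative constants may depend on $K$ and $\eta$.

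\subsection{Lower Bound for the Oscillation}

Let $\omega_0\in(0,1)$ be the harmonic measure at $0$ of the slit $[\frac14,\frac12]$ in the unit disc. Set
\[
 C_2=2C_0/\omega_0,\qquad \Lambda=2C_2/\beta,\qquad T=\Lambda/\eps .
\]
Then fix $K\ge(\Gamma+1)\Lambda+2C_2$, so large that $\eta_0\le\min(1,\beta/2)$ and that $\eta_0$ meets the smallness condition after \eqref{q:pv} below.

The mean velocity of $Y^{\rm a}$ at time $T$, as a complex number, is $b(T)=\eta\,P_\eps(\eta)$. Here $P_\eps$ is a polynomial, bounded by $C\e^\Lambda$ on the complex disc $|\eta|\le\eta_0$. Its constant term is
\[
 P_\eps(0)=-\eps\int_{-\infty}^T\e^{-\im(T-t)/\eps}(G_0+\eps G_1)\,\dd t
 =-\eps^2\e^{-\im T/\eps}\hat G(1/\eps)+O(\e^{-\beta T}).
\]
By \eqref{q:mel}, $|P_\eps(0)|\ge\e^{-C_0/\eps}$ along our sequence.

Apply the mean value inequality to the subharmonic function $\eps\log|P_\eps|$ on the disc slit along $I=[\eta_0/4,\eta_0/2]$. These functions are at most $C\eps$. By Fatou's lemma, the integral of $\limsup\eps\log|P_\eps|$ over $I$, with respect to harmonic measure at $0$, is at least $-C_0$. Hence this upper limit is at least $-C_0/\omega_0$ at some $\eta\in I$. We fix this $\eta$, and with it the box. Along a subsequence, $|b(T)|\ge\e^{-C_2/\eps}$.

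Let $Y$ be the exact solution of \eqref{q:lin} for $t\ge0$ with $Y(0)=Y^{\rm a}(0)$. Since $|Y(T)-Y^{\rm a}(T)|\le C\e^{\Gamma T-K/\eps}$, we have
\begin{equation}\label{q:YT}
 |Y(T)|\ge c\,\e^{-C_2/\eps}.
\end{equation}
Let $\Xi$ be the maximum of $\e^{\beta t}|Y(t)|$ on $[0,T]$, attained at $t_*$. By \eqref{q:YT}, $\Xi\ge c\,\e^{C_2/\eps}\ge1/\eps$. Parabolic smoothing, which is uniform in $\eps$, gives $|Y(t)|_3\le C\Xi\e^{-\beta t}$ on $[0,T]$.

We next bound the slow part of $Y$. By \eqref{q:lin}, the potential vorticity amplitude $q=\sgb\!\cdot\vb-\eta h$ obeys
\begin{equation}\label{q:pv}
 Dq+\sgb(\Delta-\eta)^{-1}q\cdot\nabla\Delta\Psi=-\nabla\cdot(\vb^\fs\Delta\Psi).
\end{equation}
At $\eta=0$ the left-hand side is the linearised vorticity operator of \eqref{q:nse}, and $\eta$ perturbs it by $O(\eta)$ in the $L^2$ operator norm. If $\eta_0$ is small, its propagator is therefore bounded by $C\e^{-2\beta(t-t')}$.

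Applying $\eps L^{-1}$ to the fast part of the equation for $Y$ gives
\[
 \vb^\fs=\eps(\dy_t\vb_1+\vb_2),\qquad |\vb_1|_{H^3}+|\vb_2|_{H^1}\le C|Y|_3 .
\]
Thus $q+\eps\nabla\cdot(\vb_1\Delta\Psi)$ solves \eqref{q:pv} with a right-hand side of $L^2$ norm at most $C\eps|Y|_3$. Duhamel's formula yields $\e^{\beta t}|Y^\sw(t)|\le C(1+\eps\Xi)\le C\eps\Xi$. At $t=t_*$ we conclude that
\begin{equation}\label{q:Ystar}
 |Y^\sw(t_*)|\le C\eps|Y(t_*)|,\qquad |Y(t_*)|\ge|Y(T)|\ge c\,\e^{-C_2/\eps}.
\end{equation}

\subsection{Passage to the Attractor}

It remains to realise $Y$ as a difference of two orbits on the attractor. Let $\Phi$ be the time-$T_0$ map of \eqref{q:dW} on a large ball of $H^3$, and put $\mathsf A_\eps=\FD\Phi(V_-)$.

The operators $\mathsf A_\eps$ are uniformly bounded from $H^2$ to $H^4$. Along a subsequence they therefore converge, in the operator norm of $H^3$, to a compact operator. Choose $\varrho\in(1,\e^{\beta T_0/2})$ such that the circle of radius $\varrho$ avoids the spectrum of the limit. The resolvents of $\mathsf A_\eps$ are then uniformly bounded on this circle for small $\eps$. By Parseval's identity, the map $(X_j)\mapsto(X_{j+1}-\mathsf A_\eps X_j)$ has a uniformly bounded inverse for the norm $(\sum_j\varrho^{-2j}|X_j|_3^2)^{1/2}$. By restriction, it has a uniformly bounded right inverse on any half-line $j\le j_0$.

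For a small amplitude $\epsilon_1>0$, let $W_j$ be the value of $V+\epsilon_1\e^{-\eta t}Y^{\rm a}$ at $t=jT_0$. Since $\eta\le\beta/2$ and $\Phi$ has uniform $C^2$ bounds,
\[
 |\Phi(W_j)-W_{j+1}|_3\le C\epsilon_1(\epsilon_1+\e^{-K/\eps})\,\e^{\beta jT_0/2}\qquad(j<0).
\]
The sequence $W_j+X_j$ is an orbit if
\[
 X_{j+1}-\mathsf A_\eps X_j=\Phi(W_j+X_j)-W_{j+1}-\mathsf A_\eps X_j .
\]
For $j<j_0$, with $j_0\ll0$ independent of $\eps$, the points $W_j$ are close to $V_-$. The right-hand side then has a small Lipschitz constant for small $X_j$, and the contraction principle gives a solution.

Continuing this orbit forward, we obtain a solution $W'(t)$ of \eqref{q:dW} on the whole real line which tends to $V_-$ as $t\to-\infty$. Like $V$, it lies on the attractor. It satisfies
\[
 |W'(0)-V(0)-\epsilon_1Y(0)|_3\le C\epsilon_1(\epsilon_1+\e^{-K/\eps}).
\]
The linearised flow amplifies this error by at most $\e^{\Gamma T}$ in $L^2$ on $[0,T]$. Iterating the $C^2$ bound for $\Phi$, the linearisation error there is at most $C\epsilon_1^2\e^{C'T}$, with $C'$ independent of $\eps$. Take $\epsilon_1=\e^{-C'T-K/\eps}$. Then
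\[
 |W'(t_*)-V(t_*)-\epsilon_1\e^{-\eta t_*}Y(t_*)|\le C\epsilon_1\e^{\Gamma T-K/\eps}
 \le C\e^{-C_2/\eps}\,\epsilon_1\e^{-\eta t_*}|Y(t_*)| ,
\]
by \eqref{q:Ystar} and the choice of $K$. Using \eqref{q:Ystar} once more, the states $W=V(t_*)$ and $W'=W'(t_*)$ satisfy \eqref{q:low}.

Finally, if $W^*$ has Lipschitz constant at most $1/(2C\eps)$, then
\[
 |W-W^*(W^\sw)|+|W'-W^*(W'^{\,\sw})|\ge|W-W'|-\frac{|(W-W')^\sw|}{2C\eps}\ge\frac12\e^{-C/\eps},
\]
which proves the last assertion of the theorem. \qed

\end{document}
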